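\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Stab{\mathop{\rm Stab}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ho{\mathop{\rm Ho}\nolimits}
\def\id{{\rm id}}
\def\bs{\boldsymbol}
\def\Kur{{\bf Kur}}
\def\mKur{{\bf mKur}}
\def\muKur{{\bs\mu{\bf Kur}}}
\def\KurtrG{{\bf Kur_{trG}}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\bX{{\bs X}}
\def\bY{{\bs Y}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Th{\Theta}
\def\la{\lambda}
\def\ep{\epsilon}
\def\ra{\rightarrow}
\def\Ra{\Rightarrow}
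\def\od{\odot}

\title{A short construction of the 2-category\\ of Kuranishi spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joyce defined a category $\muKur$ of $\mu$-Kuranishi spaces, and weak 2-categories $\mKur$ and $\Kur$ of m-Kuranishi spaces and Kuranishi spaces. He proved that $\muKur\simeq\Ho(\mKur)$, that $\mKur$ embeds fully and faithfully in $\Kur$, and that the earlier notions of Kuranishi structure determine objects of $\Kur$, uniquely up to equivalence.

We give a much shorter proof of these results, for the same definitions. The gluing problems for morphisms are solved by one elementary lemma: a sheaf of sets which is locally a module over the smooth functions has a global section. The coherence conditions then follow from uniqueness statements.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

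Near each of its points, a moduli space of $J$-holomorphic curves looks like $s^{-1}(0)/\Ga$, where $\Ga$ is a finite group and $s$ is an equivariant section of a vector bundle. Fukaya and Ono \cite{FuOn} called a compatible family of such local models a {\it Kuranishi structure}. The word `compatible' has been given different meanings by Fukaya, Oh, Ohta and Ono \cite{FOOO1,FOOO2}, McDuff and Wehrheim \cite{McWe}, and Yang \cite{Yang}, and the polyfolds of Hofer, Wysocki and Zehnder \cite{HWZ} serve a similar purpose.

Joyce \cite{Joyc1}, surveyed in \cite{Joyc2}, found a definition with a good notion of morphism. It has two versions without finite groups, {\it $\mu$-Kuranishi spaces\/} and {\it m-Kuranishi spaces}, and one with them, {\it Kuranishi spaces}. The main results of \cite{Joyc1} can be collected as follows.

\begin{thm}[Joyce]\label{main}
{\bf(a)} Kuranishi spaces and m-Kuranishi spaces form weak\/ $2$-categories $\Kur$ and\/ $\mKur$, and $\mu$-Kuranishi spaces form a category $\muKur$.
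\smallskip

\noindent{\bf(b)} There is an equivalence of categories $\Ho(\mKur)\simeq\muKur$. There is a full and faithful weak\/ $2$-functor $\mKur\ra\Kur$, which is an equivalence onto the full\/ $2$-subcategory $\KurtrG$ of spaces with trivial isotropy groups.
\smallskip

\noindent{\bf(c)} A fair coordinate system on $X$ makes $X$ into a Kuranishi space, uniquely up to equivalence. Hence so does a Fukaya--Oh--Ohta--Ono Kuranishi structure or weak good coordinate system, a McDuff--Wehrheim weak Kuranishi atlas, a Kuranishi structure in Yang's sense, or a polyfold Fredholm structure.
\end{thm}

These are Theorems 2.22, 4.31, 4.59, 4.61, 4.67 and 4.69--4.73 of \cite{Joyc1}, in the numbering of the October 2015 version. We give a new proof, which assumes no result of \cite{Joyc1}. It includes the two theorems on which the original proof rests, namely the stack property and the criterion for a morphism to be a coordinate change. There are three simplifications.
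\begin{itemize}
\item[(i)] To solve a gluing problem, we form the sheaf of {\it sets\/} of all its solutions. Once a solution is fixed locally, the others are cut out by linear equations. This forces a global solution to exist (Lemma \ref{linear}), even though the local linear structures are unrelated to one another. The lemma gives the stack property and all of $\Ho(\mKur)\simeq\muKur$. It replaces the averaging of maps into a manifold in \cite[\S 6.1, \S 7.1]{Joyc1}, and the $C^\infty$-schemes and weighted sums of \cite[\S 7.3]{Joyc1}.
\item[(ii)] A 1-morphism of Kuranishi spaces behaves like a bimodule, and composition has the universal property of a tensor product. The 2-category axioms are then automatic.
\item[(iii)] A fair coordinate system determines a notion of {\it marked\/} coordinate change, and any two of these with the same source and target are uniquely isomorphic. This replaces the five lemmas and the large diagrams of \cite[\S 7.4]{Joyc1}.
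\end{itemize}

The definitions and statements are Joyce's. We also keep his gluing of principal bundles (Step 1 of \S\ref{s32}), and his device of comparing neighbourhoods through an auxiliary one. Lemma \ref{linear} is a form of the classical fact that softness of a sheaf is a local property \cite[\S II.3.4]{Gode}; what is new is its application to sheaves of solutions. The complexes in \S\ref{s21} are the local models for Joyce's d-spaces, as presented by Borisov \cite{Bori}, who also uses soft sheaves. Treating maps between atlases as bimodules goes back to Grandis \cite{Gran}, and deriving coherence from a universal property is systematized by Hermida \cite{Herm}. Inverse function theorems related to Theorem \ref{criterion} are proved by Amorim and Tu \cite{AmTu} and Behrend, Liao and Xu \cite{BLX}, and reduction to minimal models, which we use for it, is standard in that subject.

Joyce develops the theory further in \cite{Joyc3}. Tu \cite{Tu}, Steffens \cite{Stef} and Kim \cite{Kim} construct related categories and higher categories from different definitions. We know of no earlier proof of Theorem \ref{main} apart from Joyce's.

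As in \cite[\S 2, \S 4]{Joyc1}, our manifolds have no boundary, and we do not discuss the variants with corners. Nor do we discuss the comparison with d-manifolds and d-orbifolds, which is announced as \cite[Th.~1.1]{Joyc1} but is not proved there.

Section \ref{s2} gives the definitions and statements, and constructs $\Kur$. The remaining proofs are in \S\ref{s3}. Appendix \ref{sA} deduces the second sentence of Theorem \ref{main}(c) from the first.

\section{The weak 2-category of Kuranishi spaces}\label{s2}

The proofs of Theorems \ref{stack}, \ref{criterion}, \ref{mmu} and \ref{fair} are postponed to \S\ref{s3}.

Manifolds are Hausdorff and second countable. We use the following standard fact about germs \cite[Th.~II.3.3.1]{Gode}.
\begin{itemize}
\item[(G)] Let $\mathcal G$ be a sheaf of sets on a manifold, and $Q$ any subset. Every section of $\mathcal G\vert_Q$ extends to an open neighbourhood of $Q$, and two extensions agree near $Q$.
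\end{itemize}
If a finite group acts on everything, it follows that an invariant section has an invariant extension.

\subsection{Kuranishi neighbourhoods and morphisms between them}\label{s21}

\begin{dfn}\label{nbhd}
A {\it Kuranishi neighbourhood\/} $\cV=(V,E,\Ga,s,\psi)$ on a topological space $X$ consists of a manifold $V$, a vector bundle $E\ra V$, a finite group $\Ga$ acting on both, an equivariant section $s$, and a homeomorphism $\psi$ from $s^{-1}(0)/\Ga$ onto an open set $\Im\psi\subseteq X$, the {\it footprint}.

Write $Z=s^{-1}(0)$, write $\bar\psi:Z\ra X$ for the induced map, and put $Z_S=\bar\psi^{-1}(S)$. Let $\cI$ be the sheaf of ideals generated by the components of $s$. Congruences modulo $\cI$ and $\cI^2$ are congruences of germs. By a partition of unity, they agree with the notation $O(s)$ and $O(s^2)$ of \cite{Joyc1}.
\end{dfn}

\begin{dfn}\label{onemor}
Let $f:X\ra Y$ be continuous, $\cV_i,\cV_j$ be Kuranishi neighbourhoods on $X,Y$, and $S\subseteq\Im\psi_i\cap f^{-1}(\Im\psi_j)$ be open. A {\it $1$-morphism\/} $\Phi=(P,\pi,\phi,\hat\phi):\cV_i\ra\cV_j$ over $(S,f)$ consists of:
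\begin{itemize}
\item[(a)] a manifold $P$ with an action of $\Ga_i\times\Ga_j$, and a $\Ga_i$-equivariant map $\pi:P\ra V_i$ which is a principal $\Ga_j$-bundle over an open neighbourhood of $Z_S$; and
\item[(b)] a $\Ga_i$-invariant, $\Ga_j$-equivariant smooth map $\phi:P\ra V_j$, and an equivariant bundle morphism $\hat\phi:\pi^*E_i\ra\phi^*E_j$; such that
\item[(c)] $\hat\phi(\pi^*s_i)\equiv\phi^*s_j\bmod\cI^2$, and $f\bar\psi_i\pi=\bar\psi_j\phi$ on $\pi^{-1}(Z_i)$.
\end{itemize}
Here $Z_S\subseteq V_i$, and $\cI$ is generated by $\pi^*s_i$. Put $Q=\pi^{-1}(Z_S)$. As $\pi$ is a local diffeomorphism, each $q\in Q$ defines a germ $(\phi_q,\hat\phi_q)$ on $V_i$ at $\pi(q)$. If $f$ is not mentioned, it is an identity map or is clear from the context.
\end{dfn}

Let $(\phi,\hat\phi)$ and $(\phi',\hat\phi')$ be two such germs at $v\in Z_i$, with $\phi(v)=\phi'(v)$. A {\it homotopy\/} from the first to the second is a germ $\hat\la:E_i\ra\phi^*TV_j$, taken modulo $\cI$, such that in coordinates on $V_j$ and a frame of $E_j$ we have
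\begin{equation}\label{htpy}
\phi'-\phi\equiv\hat\la\,s_i\bmod\cI^2,\qquad
\hat\phi'-\hat\phi\equiv(Ds_j\circ\phi)\,\hat\la\bmod\cI.
\end{equation}
Then $\phi'\equiv\phi\bmod\cI$, so we identify $\phi^*TV_j$ and $\phi'^*TV_j$ modulo $\cI$.

\begin{dfn}\label{twomor}
A {\it $2$-morphism\/} $\La=(\la,\hat\la):\Phi\Ra\Phi'$ over $(S,f)$ consists of an equivariant homeomorphism $\la:Q\ra Q'$ with $\pi'\la=\pi$, and an invariant section $\hat\la$ over $Q$ of the sheaf $\Hom(\pi^*E_i,\phi^*TV_j)$ modulo $\cI$, whose germ at each $q$ is a homotopy from $(\phi_q,\hat\phi_q)$ to $(\phi'_{\la(q)},\hat\phi'_{\la(q)})$.
\end{dfn}

In \cite[Def.~4.3]{Joyc1} the maps $\la,\hat\la$ are defined near $Q$, and one then passes to germs along $Q$ and reduces $\hat\la$ modulo $O(s_i)$. This is the same notion. Indeed, $\la$ extends uniquely to a germ by (G), and $\hat\la$ lifts to an invariant bundle morphism by a partition of unity and averaging.

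To see that we have a 2-category, attach to $v\in Z$ the two-term complex of germs at $v$
\[
C_v=\bigl(E^*/\cI E^*\longrightarrow C^\infty_V/\cI^2\bigr),\qquad \ep\longmapsto\ep(s).
\]
By (c), a germ $(\phi,\hat\phi)$ pulls back $C_{\phi(v)}$ to $C_v$ by a chain map. A germ $\hat\la$ modulo $\cI$ is determined by the map $h\mapsto dh\circ\hat\la$. By Taylor's theorem, \eqref{htpy} says exactly that this map is a chain homotopy, so \eqref{htpy} is independent of coordinates. Chain homotopies of this form are closed under addition and negation. They are also closed under composition with our chain maps on either side ({\it whiskering\/}), which acts by
\begin{equation}\label{whisker}
\hat\la\longmapsto D\phi_2\,\hat\la\qquad\text{and}\qquad\hat\la\longmapsto(\hat\la\circ\phi_1)\,\hat\phi_1.
\end{equation}
Thus germs and homotopies inherit the axioms of a strict 2-category from two-term complexes, with vertical composition given by addition.

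The composite of $\Phi_1:\cV_i\ra\cV_j$ and $\Phi_2:\cV_j\ra\cV_k$ has $P=(P_1\times_{V_j}P_2)/\Ga_j$, and its germ at $[q_1,q_2]$ is the composite of the germs at $q_1$ and $q_2$. Given a homomorphism $h:\Ga_i\ra\Ga_j$, an $h$-equivariant pair $(\phi,\hat\phi)$ satisfying (c) on an invariant open set $V'\subseteq V_i$ {\it induces\/} a 1-morphism. It has $P=V'\times\Ga_j$, with
\[
(\gamma_i,\gamma_j)(v,\gamma)=(\gamma_iv,\gamma_j\gamma h(\gamma_i)^{-1}),
\]
and it maps $(v,\gamma)$ to $v\in V_i$ and to $\gamma\phi(v)\in V_j$. This respects composition up to canonical isomorphism, and invariant homotopies induce 2-morphisms. The identity 1-morphism is induced by the identity.

We compose 2-morphisms point by point on the sets $Q$. The associativity and unit isomorphisms are the obvious bijections, with $\hat\la=0$. Each axiom of a weak 2-category can be checked at a point of $Q$, where it is an identity between such bijections together with an identity between chain homotopies. So the axioms hold, and all 2-morphisms are invertible.

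\begin{rem}
The horizontal composite of $\hat\la_1:\Phi_1\Ra\Phi_1'$ and $\hat\la_2:\Phi_2\Ra\Phi_2'$ is $D\phi_2\hat\la_1+\hat\la_2\hat\phi_1'$, as in \cite[\S 2.2]{Tu}. The prime is missing in \cite[Def.~4.7]{Joyc1}. To see that it is needed, take all three sections to be $s(x)=x$ on $\mathbb R$, and both homotopies to go from zero to the identity. The two formulae agree on whiskerings, so the definitions of Kuranishi spaces and their morphisms are unaffected.
\end{rem}

We write $\od$ for vertical composition, and juxtaposition for composition of 1-morphisms and for whiskering. Associativity and unit isomorphisms of neighbourhoods are suppressed, as the coherence theorem \cite{MaPa} permits. Unless a domain is specified, morphisms and equations are taken over the largest open set on which they make sense.

An {\it m-Kuranishi neighbourhood\/} is one with $\Ga=\{1\}$. Between these, {\it m-$1$-morphisms\/} are those with $\pi$ the inclusion of an open set, and they compose as partially defined maps. Every 1-morphism between m-Kuranishi neighbourhoods is canonically isomorphic to an m-1-morphism, compatibly with composition. So the next two theorems also apply to m-1-morphisms.

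\subsection{The stack property and coordinate changes}\label{s22}

Recall that groupoids $\cH(S)$ with restriction functors form a {\it stack\/} if isomorphisms between two objects form a sheaf, and objects over an open cover can be glued along any cocycle of isomorphisms.

\begin{thm}\label{stack}
The groupoids of\/ $1$-morphisms $\cV_i\ra\cV_j$ over $(S,f)$ form a stack on $\Im\psi_i\cap f^{-1}(\Im\psi_j)$.
\end{thm}

A {\it coordinate change\/} over $S$ is a 1-morphism over $(S,\id_X)$ which is invertible up to 2-isomorphism. This is a local condition on $S$. Indeed, if $\Phi:\cV_i\ra\cV_j$ is locally invertible, then $\Psi\mapsto\Phi\Psi$ is locally an equivalence from the stack of 1-morphisms $\cV_k\ra\cV_i$ to the stack of 1-morphisms $\cV_k\ra\cV_j$. Hence it is an equivalence. Taking $k=j$ gives $\Psi$ with $\Phi\Psi\cong\id$, and taking $k=i$ gives $\Psi\Phi\cong\id$. So coordinate changes form a substack.

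Let $q\in Q$, and put $v=\pi(q)$ and $w=\phi(q)$. The stabilizer of $q$ is the graph of a homomorphism $h_q:\Stab(v)\ra\Stab(w)$. Differentiating (c) shows that $(D\phi_q,\hat\phi_q)$ is a chain map
\[
T_q:\bigl(Ds_i:T_vV_i\ra E_i\vert_v\bigr)\longrightarrow\bigl(Ds_j:T_wV_j\ra E_j\vert_w\bigr).
\]

\begin{thm}\label{criterion}
A $1$-morphism over $(S,\id_X)$ is a coordinate change if and only if\/ $h_q$ is bijective and\/ $T_q$ is a quasi-isomorphism for all $q\in Q$.
\end{thm}

This is \cite[Th.~4.16]{Joyc1}, where the second condition is written as exactness of the mapping cone of $T_q$.

\subsection{Kuranishi spaces and composition of 1-morphisms}\label{s23}

All the compatibility conditions below have one form. For 1-morphisms $\Phi_{ab}$ and 2-morphisms $\La_{abc}:\Phi_{bc}\Phi_{ab}\Ra\Phi_{ac}$, it is
\begin{equation}\tag{T}\label{T}
\La_{acd}\od(\Phi_{cd}\La_{abc})=\La_{abd}\od(\La_{bcd}\Phi_{ab}).
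\end{equation}
If we replace the $\Phi_{ab}$ by isomorphic 1-morphisms and conjugate the $\La_{abc}$ accordingly, then \eqref{T} is preserved. We call this {\it transport}.

\begin{dfn}\label{space}
A {\it Kuranishi structure\/} of virtual dimension $n$ on a Hausdorff, second countable space $X$ consists of:
\begin{itemize}
\item neighbourhoods $\cV_i$ for $i\in I$, whose footprints cover $X$, with $\dim V_i-\mathop{\rm rank}E_i=n$; and
\item coordinate changes $\Phi_{ij}$ and 2-morphisms $\La_{ijk}$ for all $i,j,k\in I$, satisfying \eqref{T} and the {\it normalizations\/} $\Phi_{ii}=\id$ and $\La_{iij}=\La_{ijj}=\id$.
\end{itemize}
The result is a {\it Kuranishi space\/} $\bX$.

Let $\bY$ be another, indexed by $J$. A {\it $1$-morphism\/} $\bs f:\bX\ra\bY$ is a continuous map $f$, with 1-morphisms $f_{ij}:\cV_i\ra\cV_j$ over $f$ and 2-morphisms
\[
\La_{ii'j}:f_{i'j}\Phi_{ii'}\Ra f_{ij},\qquad\La_{ijj'}:\Phi_{jj'}f_{ij}\Ra f_{ij'}.
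\]
We say that these {\it absorb\/} a coordinate change into $\bs f$. Writing $\Phi_{ij}=f_{ij}$, we require $\La_{iij}=\La_{ijj}=\id$, and \eqref{T} whenever the indices from $I$ precede those from $J$. In words, absorbing two coordinate changes on the same side is the same as absorbing their product, and absorptions on opposite sides commute. The identity of $\bX$ is given by its own $\Phi_{ij}$ and $\La_{ijk}$.

A {\it $2$-morphism\/} $\bs f\Ra\bs g$, where $f=g$, is a family $\eta_{ij}:f_{ij}\Ra g_{ij}$ commuting with absorption. These compose vertically term by term. Using m-Kuranishi neighbourhoods and m-1-morphisms throughout defines {\it m-Kuranishi spaces}.
\end{dfn}

These are \cite[Defs 4.17, 4.20, 4.21]{Joyc1}. For open $S\subseteq X$, we define 1-morphisms {\it over $S$} by requiring the data only over $S$.

Consider a word $g_{j'k}\cdots f_{ij}$ with at least two letters, whose outer letters come from 1-morphisms $\bs g,\bs f$. Fix the inner indices and let $i,k$ vary. The result is a 1-morphism over the open set where the inner indices make sense. Absorption is into $\bs f$ on the right and into $\bs g$ on the left, and these commute by the interchange law.

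\begin{lem}\label{homstack}
The $1$-morphisms $\bX\ra\bY$ over open sets, with a fixed underlying map $f$, form a stack $\cH$ on $X$. For $o\in I$ and $p\in J$, the functor $\bs f\mapsto f_{op}$ is an equivalence over every open subset of\/ $\Im\psi_o\cap f^{-1}(\Im\psi_p)$.
\end{lem}

\begin{proof}
By Theorem \ref{stack} we can glue the $f_{ij}$, and then the absorption maps and 2-morphisms. The equations between them are local. For the second part, send $u:\cV_o\ra\cV_p$ to the 1-morphism $(\Phi_{pj}u\Phi_{io})$, whose $(o,p)$ term is $u$. By \eqref{T}, absorbing both coordinate changes gives a 2-morphism $(\Phi_{pj}f_{op}\Phi_{io})\Ra\bs f$, which is natural in $\bs f$.
\end{proof}

\begin{dfn}\label{balanced}
Let $\bs f^r:\bX_{r-1}\ra\bX_r$ for $r=1,\ldots,m$, and let $\bs h:\bX_0\ra\bX_m$ lie over the composite continuous map. A {\it balanced map\/} $\Th:(\bs f^m,\ldots,\bs f^1)\Ra\bs h$ is a family of 2-morphisms
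\[
\Th_{i_0\cdots i_m}:f^m_{i_{m-1}i_m}\cdots f^1_{i_0i_1}\Ra h_{i_0i_m}
\]
with the following two properties.
\begin{itemize}
\item[(a)] Insert a coordinate change between two letters of the word. Absorbing it into either neighbour and then applying $\Th$ gives the same result.
\item[(b)] Insert a coordinate change at one end of the word. Absorbing it into its neighbour and then applying $\Th$ is the same as applying $\Th$ and then absorbing it into $\bs h$.
\end{itemize}
\end{dfn}

For $m=1$ this is a 2-morphism. For $m=2$ the conditions are \cite[(4.18)--(4.20)]{Joyc1}.

Balanced maps can be substituted into the arguments of a balanced map, and the result is balanced. Indeed, for a coordinate change between two of the substituted blocks, use (b) for these blocks and (a) for the outer map. At an end of the word use (b) twice, and inside a block use (a). Substitution is associative.

\begin{prop}\label{tensor}
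{\bf(a)} If\/ $\Th,\Th'$ are balanced maps from the same string to $\bs h,\bs h'$, there is a unique $2$-morphism $\bs\eta:\bs h\Ra\bs h'$ with $\bs\eta\od\Th=\Th'$.
\smallskip

\noindent{\bf(b)} Every composable pair $(\bs g,\bs f)$ has a balanced map to some $\bs h$.
\end{prop}

\begin{proof}
(a) By Definition \ref{balanced}(a), the 2-morphism $\Th'_{i_0\cdots i_m}\od\Th_{i_0\cdots i_m}^{-1}$ does not change when one inner index is changed. So these 2-morphisms agree on overlaps, and they glue uniquely to $\eta_{i_0i_m}$. By Definition \ref{balanced}(b), the $\eta_{i_0i_m}$ commute with absorption.

(b) For each middle index $j$ we have a 1-morphism $\bs h^j=(g_{jk}f_{ij})$ over $f^{-1}(\Im\psi_j)$. Absorption into $\bs g$ and into $\bs f$ gives 2-morphisms from $(g_{j'k}\Phi_{jj'}f_{ij})$ to $\bs h^j$ and to $\bs h^{j'}$. Let $\tau_{jj'}:\bs h^j\Ra\bs h^{j'}$ carry the first to the second.

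The word $(g_{j''k}\Phi_{j'j''}\Phi_{jj'}f_{ij})$ has 2-morphisms $c,c',c''$ to $\bs h^j,\bs h^{j'},\bs h^{j''}$, which absorb both coordinate changes into $\bs g$, one into each side, and both into $\bs f$. By definition $\tau_{jj'}\od c=c'$ and $\tau_{j'j''}\od c'=c''$. By \eqref{T}, the maps $c,c''$ may be computed by applying $\La_{jj'j''}$ first, so $\tau_{jj''}\od c=c''$. Thus $\tau$ is a cocycle. By Lemma \ref{homstack} the $\bs h^j$ glue to some $\bs h$, and the gluing isomorphisms $\bs h^j\Ra\bs h$ form a balanced map.
\end{proof}

\begin{thm}\label{twocat}
Kuranishi spaces form a weak\/ $2$-category $\Kur$, and m-Kuranishi spaces form a weak\/ $2$-category $\mKur$.
\end{thm}

\begin{proof}
For each composable pair choose a balanced map $\Th^{\bs g,\bs f}:(\bs g,\bs f)\Ra\bs g\circ\bs f$, using global choice as in \cite{Joyc1}. If one factor is an identity, let the composite be the other factor, with $\Th$ given by absorption. By substitution, every bracketed composite $w$ of a string receives a balanced map $\Th_w$ from that string.

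We apply Proposition \ref{tensor}(a). For $\bs\eta:\bs f\Ra\bs f'$ and $\bs\zeta:\bs g\Ra\bs g'$, define $\bs\zeta*\bs\eta$ to be the 2-morphism carrying $\Th^{\bs g,\bs f}$ to $\Th^{\bs g',\bs f'}(\bs\zeta,\bs\eta)$. Define the associator to be the 2-morphism carrying $\Th_{(\bs g\circ\bs f)\circ\bs e}$ to $\Th_{\bs g\circ(\bs f\circ\bs e)}$. Take the unit isomorphisms to be identities. These are the definitions of \cite[(4.27), (4.29), (4.34)]{Joyc1}.

Functoriality of $*$, naturality of the associator and of the unit isomorphisms, and the pentagon axiom are each an equation between two 2-morphisms $w\Ra w'$. In each case both sides carry $\Th_w$ to $\Th_{w'}$, with the given 2-morphisms, if any, substituted into it. So the two sides are equal. Finally, the two balanced maps $(\bs g,\id,\bs f)\Ra\bs g\circ\bs f$ agree by Definition \ref{balanced}(a), which is the triangle axiom.
\end{proof}

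Call two Kuranishi structures on the same neighbourhoods {\it isomorphic\/} if one is obtained from the other by transport.

\begin{lem}\label{subatlas}
The restrictions of a Kuranishi structure to two sets of indices, each covering $X$, are equivalent in $\Kur$. Isomorphic Kuranishi structures are equivalent in $\Kur$.
\end{lem}

\begin{proof}
Let the sets be $I,J$. Then $\bs f=(\Phi_{ij})$ and $\bs g=(\Phi_{ji})$ are 1-morphisms, and $(\La_{iji'})$ is a balanced map $(\bs g,\bs f)\Ra\id$. So $\bs g\circ\bs f\cong\id$ by Proposition \ref{tensor}(a), and likewise $\bs f\circ\bs g\cong\id$. For the second part, double the index set, transport within the second copy, and apply the first part. The normalizations survive, since an automorphism of $\Phi_{ii}=\id$ preserving $\La_{iii}=\id$ is the identity.
\end{proof}

\subsection{Comparing m-Kuranishi and $\mu$-Kuranishi spaces}\label{s24}

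\begin{dfn}
A {\it $\mu$-morphism\/} of m-Kuranishi neighbourhoods is a 2-isomorphism class $[\Phi]$ of m-1-morphisms. A {\it $\mu$-Kuranishi space\/} is defined as in Definition \ref{space}, using classes $[\Phi_{ij}]$ with $[\Phi_{ii}]=\id$ and $[\Phi_{jk}][\Phi_{ij}]=[\Phi_{ik}]$, and no 2-morphisms.

A {\it morphism\/} of $\mu$-Kuranishi spaces is a continuous map with classes $[f_{ij}]$ over it, such that $[f_{i'j}][\Phi_{ii'}]=[f_{ij}]$ and $[\Phi_{jj'}][f_{ij}]=[f_{ij'}]$. A {\it composite\/} of two morphisms is a morphism $([h_{ik}])$ over the composite map, with $[h_{ik}]=[g_{jk}][f_{ij}]$ for all $i,j,k$.
\end{dfn}

A Kuranishi space has {\it trivial isotropy groups\/} if each $\Ga_i$ acts freely on $Z_i$. These spaces form a full 2-subcategory $\KurtrG\subset\Kur$.

\begin{thm}\label{mmu}
{\bf(a)} The $\mu$-morphisms between two m-Kuranishi neighbourhoods form a sheaf. Composites of morphisms of $\mu$-Kuranishi spaces exist, are unique, and define a category $\muKur$. Passing to $2$-isomorphism classes gives an equivalence $\Ho(\mKur)\ra\muKur$.
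\smallskip

\noindent{\bf(b)} The inclusion of m-Kuranishi neighbourhoods among Kuranishi neighbourhoods induces an equivalence of weak\/ $2$-categories $\mKur\ra\KurtrG$.
\end{thm}

\subsection{Fair coordinate systems}\label{s25}

\begin{dfn}\label{system}
Let $X$ be Hausdorff and second countable. A {\it system\/} $\cF$ on $X$ consists of:
\begin{itemize}
\item neighbourhoods $\cV_a$ for $a\in A$, whose footprints cover $X$, with $\dim V_a-\mathop{\rm rank}E_a=n$;
\item coordinate changes $\Phi_{ab}$ over open sets $S_{ab}\subseteq\Im\psi_a\cap\Im\psi_b$; and
\item 2-morphisms $\La_{abc}$ over open sets $S_{abc}\subseteq S_{ab}\cap S_{bc}\cap S_{ac}$, satisfying \eqref{T} wherever all four of its 2-morphisms are defined.
\end{itemize}
The open sets may be empty.

Let $B\subseteq A$ be finite and nonempty, and $x\in\bigcap_{b\in B}\Im\psi_b$. A {\it cone on $B$ at $x$} is an index $d$ such that $x\in S_{bd}$ for all $b\in B$, and $x\in S_{bcd}$ whenever $b,c\in B$ and $x\in S_{bc}$. A {\it dual cone\/} is defined in the same way using $S_{db}$ and $S_{dbc}$. We call $\cF$ {\it fair\/} if cones exist for all $B,x$, or if dual cones exist for all $B,x$.

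A Kuranishi space $\bX$ on $X$, indexed by $I$, {\it carries\/} $\cF$ if $\cF$ and the Kuranishi structure extend to a system indexed by $A\amalg I$ in which, for $a,b\in A$ and $i,j\in I$,
\[
S_{ai}=\Im\psi_a\cap\Im\psi_i,\qquad S_{aij}=S_{ai}\cap\Im\psi_j,\qquad S_{abi}=S_{ab}\cap\Im\psi_i,
\]
and the other new open sets are empty.
\end{dfn}

A fair coordinate system in \cite[Def.~4.62]{Joyc1} is a fair system with some normalizations, which we do not need. The three new cases of \eqref{T} in the last paragraph are \cite[(4.38)--(4.40)]{Joyc1}. They say that $\cV_a$ is a neighbourhood on $\bX$, that $\Phi_{ab}$ is a coordinate change on $\bX$, and that $\La_{abc}$ is the canonical 2-morphism.

\begin{thm}\label{fair}
Every fair system is carried by a Kuranishi space of virtual dimension $n$. Any two Kuranishi spaces carrying it are equivalent in $\Kur$.
\end{thm}

\section{Proofs of the theorems in \S\ref{s2}}\label{s3}

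\subsection{A lemma on locally linear sheaves}\label{s31}

For a Kuranishi neighbourhood $\cV$, let $\cA(U)$ be the ring of germs along $Z_U$ of $\Ga$-invariant smooth functions on $V$. This is a sheaf of rings on $\Im\psi$.

It has cut-off functions: if $K\subseteq W\subseteq U$ with $K$ closed in $U$ and $W$ open, then some $\rho\in\cA(U)$ equals $1$ near $K$ and has support in $W$. To see this, choose an invariant open set of $V$ meeting $Z$ in $Z_U$. In it, separate the closed sets $Z_K$ and $Z_U\setminus Z_W$ by a smooth function, and average over $\Ga$.

Call a sheaf of sets {\it locally linear\/} if near each point it is isomorphic, as a sheaf of sets, to a sheaf of $\cA$-modules for some Kuranishi neighbourhood. No compatibility between these isomorphisms is required.

\begin{lem}\label{linear}
A locally linear sheaf\/ $\cL$ on a Hausdorff, second countable space $S$ has a global section.
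\end{lem}

\begin{proof}
The space $S$ is locally compact. Cover it by the interiors of compact sets $K_1,K_2,\ldots$, with $K_n$ inside an open set $U_n$ on which $\cL$ is a module.

Suppose that $\sigma$ is a section over an open set $W$ containing $C=K_1\cup\cdots\cup K_{n-1}$; we start with $W=C=\emptyset$. Choose an open $W'\supseteq C$ with $\overline{W'}\subseteq W$. Choose a cut-off function $\rho$ on $U_n$ which is $1$ on $W'\cap U_n$ and has support in $W\cap U_n$. Then $\rho\sigma$ extends by zero to $U_n$, and agrees with $\sigma$ on $W'\cap U_n$. This gives a section over $W'\cup U_n\supseteq C\cup K_n$ which equals $\sigma$ near $C$. The sections built by induction agree on the interiors of the $K_n$, and so glue.
\end{proof}

\subsection{Proof of Theorem \ref{stack}}\label{s32}

By Definition \ref{twomor}, 2-morphisms form a sheaf. Let $\Phi_a$ be 1-morphisms over the sets $T_a$ of an open cover of $S$, and let $\La_{ab}=(\la_{ab},\hat\la_{ab}):\Phi_a\Ra\Phi_b$ be a cocycle. We must glue the $\Phi_a$.
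\smallskip

\noindent{\bf Step 1: the principal bundle.} This step is vacuous for m-1-morphisms. Shrink $P_a$ so that $N_a=\pi_a(P_a)$ meets $Z_i$ exactly in $Z_{T_a}$. By (G), $\la_{ab}$ extends to an equivariant isomorphism of principal bundles over an invariant neighbourhood of $Z_{T_a\cap T_b}$.

Choose a locally finite cover of $N=\bigcup_aN_a$ by invariant open sets $W_a$, with closures $\overline W_a\subseteq N_a$ in $N$. Let $N'$ be the set of $v\in N$ such that, whenever $v\in\overline W_a\cap\overline W_b\cap\overline W_c$, the equation $\la_{bc}\la_{ab}=\la_{ac}$ is defined and true over $v$. Then $N'$ is invariant and contains $Z_S$. It is open, by local finiteness and because two maps of covering spaces agree on an open set.

The bundles $P_a\vert_{N'\cap W_a}$ glue to an equivariant principal $\Ga_j$-bundle $\pi:P\ra N'$. Over $Z_{T_a}$ it is identified with $P_a$, compatibly with the $\la_{ab}$. By (G), after replacing the $\Phi_a$ by isomorphic 1-morphisms, we may assume that $P_a\subseteq P$ and $\la_{ab}=\id$.
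\smallskip

\noindent{\bf Step 2: the maps.} For open $T\subseteq S$, put $Q_T=\pi^{-1}(Z_T)$. Let $\cL(T)$ be the set of the following data:
\begin{itemize}
\item an equivariant germ $(\phi,\hat\phi)$ along $Q_T$ satisfying Definition \ref{onemor}(c), and so defining a 1-morphism $\Phi$ over $T$; and
\item 2-morphisms $\La_a=(\id,\hat\la_a):\Phi_a\Ra\Phi$ over $T\cap T_a$, with $\La_b\od\La_{ab}=\La_a$.
\end{itemize}
By (G) this is a sheaf, and a global section is a gluing of the $\Phi_a$. By Lemma \ref{linear} it is enough to show that $\cL$ is locally linear.

Fix $x\in T_a$. Over $T_a$, any choice of $\La_a$ determines the other $\La_b$, by the cocycle condition. Choose $w\in Z_j$ over $f(x)$, with stabilizer $\Delta$. Choose a $\Delta$-invariant neighbourhood $W$ of $w$, disjoint from its translates by $\Ga_j\setminus\Delta$, with coordinates and a frame of $E_j$ in which $\Delta$ acts linearly. For $T$ inside a small neighbourhood of $x$, the set $Q_T$ is the disjoint union of the translates of $Q'_T=Q_T\cap\phi_a^{-1}(W)$. So equivariant data along $Q_T$ are the same as $(\Ga_i\times\Delta)$-equivariant data along $Q'_T$.

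There we put $u=\phi-\phi_a$ and $\hat u=\hat\phi-\hat\phi_a$, which are vector-valued germs. The conditions on $(u,\hat u,\hat\la_a)$ are equivariance and
\begin{equation}\label{lineq}
u\equiv\hat\la_as_i\bmod\cI^2,\qquad\hat u\equiv(Ds_j\circ\phi_a)\hat\la_a\bmod\cI.
\end{equation}
Indeed, these imply Definition \ref{onemor}(c), since $u$ vanishes on $Q'_T$ and Taylor's theorem gives
\[
s_j\circ\phi\equiv s_j\circ\phi_a+(Ds_j\circ\phi_a)u\equiv\hat\phi_as_i+\hat us_i=\hat\phi s_i\bmod\cI^2.
\]
Equivariance and \eqref{lineq} are homogeneous linear conditions over the sheaf $\cA$ of $\cV_i$. So $\cL$ is locally linear.\qed

\subsection{Proof of Theorem \ref{criterion}}\label{s33}

The maps $h_q$ and $T_q$ are compatible with composition, and are isomorphisms for an identity 1-morphism. A 2-morphism $(\la,\hat\la)$ gives $h_q=h'_{\la(q)}$, and by \eqref{htpy} the value of $\hat\la$ at $q$ is a chain homotopy from $T_q$ to $T'_{\la(q)}$.

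Suppose that $\Phi$ has a quasi-inverse $\Psi$. Given $q$, choose a point $q'$ for $\Psi$ and a point $q''$ for $\Phi$ so that $q,q',q''$ are composable. The composites for $[q,q']$ and $[q',q'']$ are isomorphisms, on stabilizers and on cohomology. Hence so are the maps for $q'$, and then those for $q$. This proves `only if'.

For `if', by \S\ref{s22} we may work near one point $x\in S$. Choose $q\in Q$ over $x$.
\smallskip

\noindent{\bf Step 1: the case when $h_q$, $D\phi_q$ and $\hat\phi_q$ are bijective.} Here $\phi$ is a local diffeomorphism at $q$, and $\Stab(q)$ projects isomorphically onto $\Stab(\phi(q))$. So after shrinking $P$ around the orbit of $q$, the map $\phi$ is a principal $\Ga_i$-bundle over an open set, and $\hat\phi$ is invertible. By Definition \ref{onemor}(c) we have $\phi^*s_j=(\hat\phi+\alpha)\pi^*s_i$, with the entries of $\alpha$ in $\cI$. Hence $\phi^*s_j$ also generates $\cI$, and $(P,\phi,\pi,\hat\phi^{-1})$ is a 1-morphism $\cV_j\ra\cV_i$ near $x$. It is a quasi-inverse, because $P\times_{V_j}P\cong P\times\Ga_i$ and $P\times_{V_i}P\cong P\times\Ga_j$.
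\smallskip

\noindent{\bf Step 2: minimal neighbourhoods.} We show that near $x$, any $\cV$ is equivalent to a neighbourhood with $Ds=0$ at the points over $x$. Choose $v\in Z$ over $x$. Step 1 applies to the inclusion of a small $\Stab(v)$-invariant neighbourhood of $v$, with group $\Stab(v)$. So we may assume that $\Ga$ fixes $v$, and that $V$ and $E$ are linearized at $v=0$.

Split the fibre of $E$ equivariantly as $F\oplus G$, with $G$ the image of $Ds(0)$, and write $s=(t,u)$. Then $u$ is a submersion at $0$. So there are equivariant coordinates $(y,u)$ on a product of balls about $0$, with $y\in\ker Du(0)$. Write
\[
t(y,u)=t(y,0)+B(y,u)u,\qquad B(y,u)=\int_0^1\partial_ut(y,ru)\,dr.
\]
Let $\cV'$ be the neighbourhood $\{u=0\}$, with bundle $F$ and section $t(y,0)$. The derivative of this section vanishes at $0$.

We have the inclusion $\iota:\cV'\ra\cV$. We also have $p:\cV\ra\cV'$, given by $(y,u)\mapsto y$ on the base and $(e,g)\mapsto e-Bg$ on the fibres. Then $p\iota=\id$. Since $\partial_ut\equiv B$ modulo $u$, the map $\hat\la(e,g)=(0,-g)$ satisfies \eqref{htpy} and is a homotopy from $\id$ to $\iota p$. All these maps are equivariant, so they induce an equivalence.
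\smallskip

\noindent{\bf Step 3.} By `only if', composing with coordinate changes preserves the hypothesis. So by Step 2 we may assume that both complexes in $T_q$ have zero differential. Then $T_q$ is an isomorphism, and Step 1 applies.\qed

\subsection{Proof of Theorem \ref{fair}}\label{s34}

A {\it completion\/} of a system $\cF$ is a Kuranishi structure $(\Psi_{ab},K_{abc})$ on the same neighbourhoods, with 2-morphisms $\kappa_{ab}:\Phi_{ab}\Ra\Psi_{ab}$ over $S_{ab}$ which transport $\La_{abc}$ to $K_{abc}$ over $S_{abc}$.

\begin{prop}\label{completion}
A fair system has a completion, and any two completions are isomorphic.
\end{prop}

\begin{proof}
We assume that cones exist. The proof uses only the 2-category axioms and the stack property over $\id_X$, so reversing all 1-morphisms gives the case of dual cones.

Let $\Psi:\cV_a\ra\cV_b$ be a 1-morphism over an open set. Over $S_{ad}\cap S_{bd}$, a {\it $d$-marking\/} of $\Psi$ is a 2-morphism $\ep:\Phi_{bd}\Psi\Ra\Phi_{ad}$. Since $\Phi_{bd}$ is an equivalence:
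\begin{itemize}
\item[$(*)$] $d$-marked 1-morphisms $\cV_a\ra\cV_b$ exist, and between any two of them there is a unique 2-morphism preserving the markings.
\end{itemize}
If $\Psi':\cV_b\ra\cV_c$ has a $d$-marking $\ep'$, then $\Psi'\Psi$ has the $d$-marking $\ep\od(\ep'\Psi)$. This operation is associative, has the identity marking of $\id$ as unit, and respects 2-morphisms.

Over $S_{ade}\cap S_{bde}$, a $d$-marking {\it pushes forward\/} to the $e$-marking
\[
p_{de}(\ep)=\La_{ade}\od(\Phi_{de}\ep)\od(\La_{bde}\Psi)^{-1}.
\]
This is a bijection, as $\Phi_{de}$ is an equivalence. It respects 2-morphisms and units. It also respects composition, since the two middle terms $\La_{bde}^{\pm1}$ cancel. Condition \eqref{T} for $(a,d,e,f)$ and $(b,d,e,f)$, with the interchange law, gives
\begin{equation}\label{push}
p_{ef}p_{de}=p_{df}\quad\text{wherever these two conditions hold.}
\end{equation}

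Let $\cM^d$ be the sheaf of $d$-markings of $\Psi$. By fairness, the domains of the $\cM^d$ cover the domain of $\Psi$. At a point $x$ in the domains of both $\cM^d$ and $\cM^{d'}$, choose a cone $e$ on $\{a,b,d,d'\}$, and identify the two sheaves near $x$ by $p_{d'e}^{-1}p_{de}$. Given a second choice $e'$, choose a cone $f$ on $\{a,b,d,d',e,e'\}$. By \eqref{push} both identifications equal $p_{d'f}^{-1}p_{df}$, so the choice is immaterial. Using one cone for three indices shows that the identifications form a cocycle.

Thus the $\cM^d$ glue to a sheaf, whose sections we call {\it markings\/} of $\Psi$. By \eqref{push}, a $d$-marking and its push-forwards define the same marking. We compose markings near a point by representing them as $d$-markings, for a cone $d$ on $\{a,b,c\}$. This is independent of $d$, since pushing forward to a further cone respects composition.

By Theorem \ref{stack}, marked 1-morphisms $\cV_a\ra\cV_b$ form a stack on $\Im\psi_a\cap\Im\psi_b$. By $(*)$ it has objects locally, and any two are uniquely isomorphic. So the local objects glue to a marked $\Psi_{ab}$ over all of $\Im\psi_a\cap\Im\psi_b$. We take $\Psi_{aa}=\id$, with the identity marking. Let $K_{abc}:\Psi_{bc}\Psi_{ab}\Ra\Psi_{ac}$ be the unique 2-morphism preserving markings. The normalizations and \eqref{T} hold by uniqueness, and $K_{aba},K_{bab}$ show that $\Psi_{ab}$ is a coordinate change. So $(\Psi,K)$ is a Kuranishi structure.

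Near $x\in S_{ab}$, mark $\Phi_{ab}$ by $\La_{abd}$, where $d$ is a cone on $\{a,b\}$. Condition \eqref{T} for $(a,b,d,e)$ says that $p_{de}(\La_{abd})=\La_{abe}$, so this marking is independent of $d$. Condition \eqref{T} for $(a,b,c,d)$ says that $\La_{abc}$ preserves markings. Hence the unique $\kappa_{ab}:\Phi_{ab}\Ra\Psi_{ab}$ preserving markings transport $\La$ to $K$, and we have a completion.

Now let $(\Psi',K',\kappa')$ be any completion. Give $\Psi'_{ab}$ the $d$-marking
\[
(\kappa'_{ad})^{-1}\od K'_{abd}\od(\kappa'_{bd}\Psi'_{ab}).
\]
Since $\kappa'$ transports $\La$ to $K'$, the same two instances of \eqref{T}, now for $K'$, show that these define a marking and that $K'_{abc}$ preserves markings. So the unique 2-morphisms $\Psi'_{ab}\Ra\Psi_{ab}$ preserving markings transport $K'$ to $K$.
\end{proof}

Let $\bX_\cF$ be the Kuranishi space defined by a completion of $\cF$, indexed by a second copy $I$ of $A$. It carries $\cF$: take
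\[
\Phi_{ai}=\Psi_{ai},\qquad\La_{aij}=K_{aij},\qquad\La_{abi}=K_{abi}\od(\Psi_{bi}\kappa_{ab}).
\]

Suppose now that $\bX$ is any Kuranishi space carrying $\cF$, indexed by $I$. The system on $A\amalg I$ is fair, because any $i\in I$ with $x\in\Im\psi_i$ is a cone at $x$. Complete it. The restriction of this completion to $A$ is a completion of $\cF$. Its restriction to $I$ is a completion of the Kuranishi structure of $\bX$, which is fair and is its own completion. Proposition \ref{completion} and Lemma \ref{subatlas} now give $\bX\simeq\bX_\cF$.\qed

\subsection{Proof of Theorem \ref{mmu}}\label{s35}

For an m-1-morphism $\Phi:\cV_i\ra\cV_j$, the group $\Aut(\Phi)$ consists of the solutions $\hat\la$ of \eqref{htpy} with both left hand sides zero, under addition. So $\Aut(\Phi)$ is a sheaf of modules over the sheaf $\cA$ of $\cV_i$. As vertical composition is addition, conjugation by a 2-morphism $\Phi\Ra\Phi'$ leaves $\hat\la$ unchanged.

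\begin{lem}\label{classes}
Let $\cH$ be a stack on a Hausdorff, second countable space, which is locally equivalent to the stack of\/ $1$-morphisms between two m-Kuranishi neighbourhoods. Then the isomorphism classes in $\cH$ form a sheaf.
\end{lem}

\begin{proof}
If $u,u'$ are locally isomorphic, then the sheaf of isomorphisms $u\ra u'$ is locally isomorphic to $\Aut(u)$. By Lemma \ref{linear} it has a global section.

Next let $u_a$ be objects over an open cover $\{T_a\}$, with $u_a\cong u_b$ over each $T_a\cap T_b$. Let $\cL$ be the sheaf of cocycles $(\La_{ab}:u_a\ra u_b)$. Fix an index $o$, and choose isomorphisms $\theta_a:u_o\ra u_a$ over $T_o\cap T_a$. Over $T_o$, putting $\alpha_{ab}=\theta_b^{-1}\La_{ab}\theta_a$ identifies $\cL$ with the sheaf of families $\alpha_{ab}\in\Aut(u_o)$ with $\alpha_{ab}+\alpha_{bc}=\alpha_{ac}$. So $\cL$ is locally linear. By Lemma \ref{linear} there is a global cocycle, along which the $u_a$ glue.
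\end{proof}

\subsubsection*{Part (a): morphisms}

Lemma \ref{classes} and Theorem \ref{stack} show that $\mu$-morphisms of neighbourhoods form a sheaf.

Let $\bX,\bY$ be m-Kuranishi spaces, and $f:X\ra Y$ be continuous. By Lemmas \ref{homstack} and \ref{classes}, the 2-isomorphism classes of 1-morphisms $\bX\ra\bY$ over $f$ form a sheaf on $X$. The morphisms over $f$ of the underlying $\mu$-Kuranishi spaces also form a sheaf. Over $\Im\psi_o\cap f^{-1}(\Im\psi_p)$, taking the $(o,p)$ term identifies each of these with the sheaf of $\mu$-morphisms $\cV_o\ra\cV_p$. For the first this is Lemma \ref{homstack}, and for the second it follows from $[f_{ij}]=[\Phi_{pj}][f_{op}][\Phi_{io}]$. So the natural map between the two sheaves is an isomorphism, and it is bijective on global sections.

\subsubsection*{Part (a): objects}

Given a $\mu$-Kuranishi space, choose representatives $\Phi_{ij}$ with $\Phi_{ii}=\id$. They are coordinate changes, as their classes are invertible. Let $\cL$ be the sheaf on $X$ of families $(\La_{ijk})$ satisfying \eqref{T} and the normalizations. A global section is an m-Kuranishi structure lifting the given one, so it is enough to show that $\cL$ is locally linear.

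Fix an index $o$, and work over $\Im\psi_o$. Choose 2-morphisms $\theta_{ij}:\Phi_{ij}\Phi_{oi}\Ra\Phi_{oj}$, with $\theta_{ii}=\id$. For any word $w$ in the $\Phi$'s leading from $i$ to $k$, these compose to $\theta_w:w\Phi_{oi}\Ra\Phi_{ok}$. If $w,w'$ are two such words, define the {\it defect\/} of $\La:w\Ra w'$ to be
\[
\delta(\La)=\theta_{w'}\od(\La\Phi_{oi})\od\theta_w^{-1}\in\Aut(\Phi_{ok}).
\]
As $\Phi_{oi}$ is an equivalence, $\delta$ is a bijection. It is additive under vertical composition. By the interchange law and \eqref{whisker}, we have $\delta(\La\Phi_{hi})=\delta(\La)$ and $\delta(\Phi_{kl}\La)=D\phi_{kl}\,\delta(\La)$.

So in terms of $\alpha_{ijk}=\delta(\La_{ijk})$, the conditions defining $\cL$ are
\[
\alpha_{ikl}+D\phi_{kl}\,\alpha_{ijk}=\alpha_{ijl}+\alpha_{jkl},\qquad\alpha_{iij}=\alpha_{ijj}=0.
\]
These are homogeneous linear equations over the sheaf $\cA$ of $\cV_o$, as required.

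Thus every $\mu$-Kuranishi space, and every morphism between them, lifts to $\mKur$. The balanced map $\Th^{\bs g,\bs f}$ shows that the class of $\bs g\circ\bs f$ is a composite of the classes of $\bs g$ and $\bs f$. Composites are unique, by the sheaf property. So $\muKur$ inherits the category axioms from $\Ho(\mKur)$, and $\Ho(\mKur)\ra\muKur$ is full, faithful and surjective on objects.

\subsubsection*{Part (b)}

The inclusion $F$ of m-Kuranishi neighbourhoods takes spaces, 1-morphisms and balanced maps to the same kinds of object. Proposition \ref{tensor}(a) gives 2-morphisms $F(\bs g)\circ F(\bs f)\Ra F(\bs g\circ\bs f)$. By its uniqueness statement, as in the proof of Theorem \ref{twocat}, these make $F$ a weak 2-functor $\mKur\ra\KurtrG$. It is bijective on 2-morphisms. Every 1-morphism $F(\bX)\ra F(\bY)$ is isomorphic to one in the image of $F$, by transporting each $f_{ij}$ to an m-1-morphism. So $F$ is full and faithful.

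Let $\bX\in\KurtrG$ be indexed by $I$. The open set $V_i'\subseteq V_i$ on which $\Ga_i$ acts freely contains $Z_i$, so its quotient by $\Ga_i$ gives an m-Kuranishi neighbourhood $\cV_{\bar\imath}$. Define $\Pi_i:\cV_{\bar\imath}\ra\cV_i$ by $P=V_i'$, with $\pi$ the quotient map and $\phi$ the inclusion. It is a coordinate change by Theorem \ref{criterion}.

Adjoin the $\cV_{\bar\imath}$ to the Kuranishi structure, with $\Phi_{\bar\imath j}=\Phi_{ij}\Pi_i$ and $\La_{\bar\imath jk}=\La_{ijk}\Pi_i$, and with the other new open sets empty. This is a fair system, with cones in $I$. By Proposition \ref{completion} and Lemma \ref{subatlas}, $\bX$ is equivalent to the restriction of its completion to the $\cV_{\bar\imath}$. After transport, that restriction lies in the image of $F$. So $F$ is also surjective on equivalence classes, and is an equivalence.\qed

\appendix
\section{Earlier notions of Kuranishi structure}\label{sA}

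We check that the structures in Theorem \ref{main}(c) give fair systems, by the constructions of \cite[\S 4.8]{Joyc1}. Their full definitions are collected in \cite[App.~A]{Joyc1}, and we recall the properties that we use.

Note first that if one fair system is the restriction of another to a subset of the indices, then a space carrying the larger also carries the smaller. So by Theorem \ref{fair} the two systems define equivalent Kuranishi spaces.

\subsection{Fukaya--Oh--Ohta--Ono}\label{sA1}

In this theory each group acts locally effectively. A coordinate change is a pair of embeddings $(\phi,\hat\phi)$ satisfying Definition \ref{onemor}(c), equivariant under a homomorphism which is bijective on the stabilizers of all points. Its `tangent bundle' condition says that $T_q$ is a quasi-isomorphism. By Theorem \ref{criterion}, it induces a coordinate change in our sense.

Call a 2-morphism {\it strict\/} if $\hat\la=0$ and $\phi'\la=\phi$ near $Q$. Strict 2-morphisms are closed under composition. Between composites of the coordinate changes above there is at most one strict 2-morphism, since $\phi$ sends a dense set of points to points with trivial stabilizer. So if $S_{abc}$ is the largest open set over which a strict $\La_{abc}$ exists, then \eqref{T} holds automatically.

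The compatibility condition in this theory says that $\Phi_{bc}\Phi_{ab}$ and $\Phi_{ac}$ differ by a locally constant element $\gamma(v)\in\Ga_c$. This gives a strict $\La_{abc}$, with $\la(v,\gamma')=(v,\gamma'\gamma(v))$, which is equivariant by the same uniqueness.

A {\it Kuranishi structure\/} is indexed by the points of $X$. When $q\in\Im\psi_p$ it has a coordinate change $\Phi_{qp}$ over a neighbourhood $S_{qp}$ of $q$, and it is compatible for $(r,q,p)$ when $r\in S_{qp}$. So the index $x$ is a dual cone at $x$.

A {\it weak good coordinate system\/} is indexed by a partially ordered set, in which neighbourhoods with intersecting footprints are comparable. Its coordinate changes are defined and compatible over whole overlaps, along increasing chains. Put $\Phi_{aa}=\id$. Then the largest element of $B$ is a cone on $B$.

\subsection{McDuff--Wehrheim}

A {\it weak Kuranishi atlas\/} is indexed by subsets $C$ of a finite set, with $\Im\psi_C=\bigcap_{c\in C}\Im\psi_{\{c\}}$ whenever this is nonempty. For $C\subset D$ it has a projection $\rho:\Ga_D\ra\Ga_C$, an inclusion $E_C\subseteq E_D$, and an invariant submanifold $\tilde V_{CD}\subseteq V_D$. There is a $\rho$-equivariant principal $(\ker\rho)$-bundle $\varpi_{CD}$ from $\tilde V_{CD}$ onto an open subset of $V_C$, compatible with the sections and footprints.

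Define $\Phi_{CD}$ by $P=\tilde V_{CD}\times\Ga_C$, with $\pi(v,\gamma)=\gamma\varpi_{CD}(v)$ and $\phi(v,\gamma)=v$, and with $\hat\phi$ induced by the inclusion. The action is $(\gamma_C,\gamma_D)(v,\gamma)=(\gamma_Dv,\gamma_C\gamma\rho(\gamma_D)^{-1})$. The stabilizer of $(v,1)$ projects isomorphically onto $\Stab(v)$, so $h_q$ is bijective. The tangent condition on the atlas says that $T_q$ is a quasi-isomorphism. So $\Phi_{CD}$ is a coordinate change.

For $C\subset D\subset D'$, the composite $\Phi_{DD'}\Phi_{CD}$ has $P=\varpi_{DD'}^{-1}(\tilde V_{CD})\times\Ga_C$. By the cocycle condition on the atlas, this agrees near $Q$ with the data of $\Phi_{CD'}$. Take these identifications as the $\La$'s, and put $\Phi_{CC}=\id$. Both sides of \eqref{T} are then identity maps. The union of the members of $B$ is a cone on $B$.

Commensurate atlases are joined by a chain of inclusions, so they give equivalent Kuranishi spaces.

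\subsection{Yang, and polyfolds}

Yang's Kuranishi structures are those of \S\ref{sA1} with extra conditions, and with obstruction bundles which need not be trivial. So \S\ref{sA1} applies to them.

An {\it embedding\/} of one such structure in another is a family of coordinate changes $\ep_p:\cV_p\ra\cV'_p$, commuting with the $\Phi_{qp}$ and $\Phi'_{qp}$ up to group elements. Adjoining the coordinate changes $\Phi'_{qp}\ep_q$ and the strict 2-morphisms gives a system containing both structures, in which $\cV_x$ is a dual cone at $x$. So {\it R-equivalent\/} structures, which are joined by a chain of embeddings, give equivalent Kuranishi spaces.

Finally, Yang \cite[Th.~3.1.7]{Yang} proves that a polyfold Fredholm structure of constant index on a compact metrizable space determines a Kuranishi structure in his sense, uniquely up to R-equivalence. We quote this, as \cite{Joyc1} does. This completes the proof of Theorem \ref{main}.

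\end{document}
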